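\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\Sub}{{\rm Sub}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Or}{{\mathcal O}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cl}[1]{\overline{\langle #1\rangle}}
\let\ol=\overline

\title{Distal Actions of Groups of Automorphisms\\
of Locally Compact Groups $G$ on Sub$_G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be any locally compact group and $\Gamma$ any subgroup of $\Aut(G)$. We
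determine when $\Gamma$ acts distally on the Chabauty space $\Sub_G$. Distality
is equivalent to equicontinuity, and also to the minimality of all orbit
closures. It holds if and only if either $\Gamma$ is relatively compact in
$\Aut(G)$, or $G$ is a totally disconnected union of compact subgroups and, for
each prime $p$, the compact open sets of $p$-elements have finite
$\Gamma$-orbits. The second alternative can occur without the first, even for
$\Gamma=\Inn(G)$. If $\Gamma$ is compactly generated, or if the identity
component of $G$ is open, relative compactness already follows from the
minimality of the orbit closures of closed abelian subgroups. In general,
abelian subgroups do not suffice.
\end{abstract}

\section{Introduction}

Suppose a group $\Gamma$ acts by homeomorphisms on a compact Hausdorff space
$X$. The action is \emph{distal} if the orbit closure in $X\times X$ of any pair
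of distinct points avoids the diagonal. It is \emph{equicontinuous} if the
diagonal has a base of invariant neighbourhoods. A point is \emph{almost
periodic} if its orbit closure is a minimal set, and the action is
\emph{pointwise almost periodic} if all points are so. Equicontinuous actions
are distal, and by a theorem of Ellis \cite{E} distal actions are pointwise
almost periodic. Neither implication can be reversed in general.

The closed subgroups of a locally compact group $G$ form a compact space
$\Sub_G$ in the Chabauty topology. The group $\Aut(G)$ acts on it and preserves
the closed subspace $\Sub^a_G$ of abelian subgroups. Shah and Yadav
\cite[Theorem 4.1]{SY} considered an automorphism $T$ of a connected Lie group
with no nontrivial central torus. They proved that $T$ lies in a compact
subgroup of $\Aut(G)$ if and only if it is distal on $\Sub_G$, if and only if it
is distal on $\Sub^a_G$, if and only if it is in the class (NC). The last
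condition says that $\{e\}$ is not in the orbit closure of any nontrivial
discrete cyclic subgroup. Chatterjee and Shah \cite{CS} and then Chatterjee,
Lekharu and Shah \cite{CLS} extended the equivalence of distality and relative
compactness to all groups of automorphisms of all connected Lie groups; they
also treated certain subspaces of $\Sub^a_G$. For single automorphisms, Palit
and Shah \cite{PS} obtained it for metrizable profinite groups and a class of
nilpotent groups, and Palit, Prajapati and Shah \cite{PPS} for polycyclic groups
and lattices in connected Lie groups.

Here we settle the question for every locally compact group $G$ and every
subgroup $\Gamma$ of $\Aut(G)$. The results above suggest that distality on
$\Sub_G$ should always force $\Gamma$ to be relatively compact. This is false,
even when $G$ and $\Gamma$ are abelian (see Example \ref{ex1}). We show that
pointwise almost periodicity, distality and equicontinuity on $\Sub_G$ are
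nevertheless always equivalent. They are equivalent to relative compactness of
$\Gamma$ unless $G$ is \emph{periodic}, by which we mean totally disconnected
and a union of compact subgroups. For periodic groups they are equivalent to a
finiteness condition imposed at each prime separately. In all cases they hold
precisely when the elements with bounded orbits, in a suitable topology, form a
locally compact group which has the same Chabauty space as $G$ and on which
$\Gamma$ is relatively compact (see Theorem \ref{main}).

If $\Gamma$ is compactly generated, or if $G$ is connected or a Lie group, there
are no exceptions, and it is enough that the closed abelian subgroups be almost
periodic (see Theorem \ref{abelian}). Without such an assumption, distality on
$\Sub^a_G$ does not imply distality on $\Sub_G$ (see Example \ref{ex2}).

For the conjugation action, the minimal subsets of $\Sub_G$ are the uniformly
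recurrent subgroups of Glasner and Weiss \cite{GW}. We characterise the groups
$G$ for which they cover $\Sub_G$ (see Corollary \ref{inner}). This extends the
description in \cite[Corollary 4.5]{SY} of the connected Lie groups $G$ acting
distally on $\Sub_G$.

The theorem of Shah and Yadav is used in one step of Proposition \ref{conn}.
Lemma \ref{hump} adapts an argument of Caprace, Goffer, Lederle and Tsankov
\cite{CGLT}. The use of compact generation in Theorem \ref{abelian} is modelled
on arguments for zero-dimensional flows due to Auslander, Glasner and Weiss
\cite{AGW} and Reid \cite{Re}.

In what follows $G$ is a locally compact Hausdorff group, with no countability
assumption, $G^0$ is its identity component, $\Aut(G)$ has the modified
compact-open (Braconnier) topology, and $\Gamma$ is a subgroup of $\Aut(G)$.
The words `invariant' and `almost periodic' refer to $\Gamma$. When $\Gamma$
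acts on a subgroup, a quotient or a dual group, we denote its image by $\Gamma$
as well. The circle group is written $\TT$.

\section{Actions of groups of automorphisms on {\rm Sub}$_G$}

This section collects the known results that we need, followed by three lemmas
on bounded sets and periodic groups.

The Chabauty topology is generated by the conditions `$H$ meets a given open
set' and `$H$ misses a given compact set'. If $H_i\to H$, then $H$ is the set of
limits, along subnets, of elements of the $H_i$. In particular inclusions pass
to limits. The action $\Aut(G)\times\Sub_G\to\Sub_G$ is continuous
\cite[Lemma 2.4]{SY}, so a relatively compact $\Gamma$ is equicontinuous on
$\Sub_G$. If $N$ is a closed normal invariant subgroup, taking preimages embeds
$\Sub_{G/N}$ equivariantly in $\Sub_G$. If $N$ is also compact, the map
$H\mapsto HN/N$ is continuous, and so preserves almost periodicity.

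Write $\Or(H)$ for the orbit closure of $H\in\Sub_G$. If $H$ is almost periodic,
minimality and compactness of $\Or(H)$ give the following.
\begin{enumerate}
\item[(A1)] A closed invariant set which meets $\Or(H)$ contains $H$. In
particular $H\in\Or(L)$ for all $L\in\Or(H)$, and $\{e\}\in\Or(H)$ only if
$H=\{e\}$.
\item[(A2)] If $\mathcal U$ is a neighbourhood of $H$ and
$R=\{\gamma\in\Gamma\mid\gamma(H)\in\mathcal U\}$, then $\Gamma=FR$ for a finite
set $F\subset\Gamma$.
\end{enumerate}

We call $A\subset G$ \emph{bounded} if
$\Gamma(A)=\bigcup_{\gamma\in\Gamma}\gamma(A)$ is relatively compact. Closures,
inverses, finite unions and finite products of bounded sets are bounded. Hence
$$B=\{x\in G\mid \Gamma(x)\mbox{ is relatively compact}\}$$
is an invariant subgroup. We say that $\Gamma$ is \emph{equicontinuous on $G$}
if $e$ has a base of invariant neighbourhoods. An element $x$ is \emph{compact}
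if $\cl{x}$ is compact; otherwise $\langle x\rangle$ is discrete and infinite.
We use the following standard theorems.
\begin{enumerate}
\item[(F1)] $\Gamma$ is relatively compact in $\Aut(G)$ if and only if it is
equicontinuous on $G$ and $B=G$ (the Ascoli theorem of \cite{GM}).
\item[(F2)] $G$ has an open almost connected subgroup. An almost connected
locally compact group $G_1$ has a largest compact normal subgroup, and it has
arbitrarily small compact normal subgroups $N$ with $G_1/N$ a Lie group
\cite{MZ}. For such $N$, the group $NG_1^0$ is open in $G_1$, and there is an
open set $V_0\supset N$ such that every subgroup contained in $V_0$ lies in $N$.
Moreover $G_1=DG_1^0$ for a profinite subgroup $D$ (Lee's supplement theorem;
see \cite{HM2}).
\item[(F3)] A totally disconnected locally compact group has a scale function
$s$ with values in the positive integers. It is continuous and invariant under
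automorphisms, and $s(x^n)=s(x)^n$ for $n\ge0$. Also $s(x)=s(x^{-1})=1$ if and
only if $x$ normalises a compact open subgroup \cite{W}.
\end{enumerate}
If $D$ is a compact subgroup with $DG^0$ open, then the multiplication map
$D\ltimes G^0\to G$ is open, by the open mapping theorem. So $DV$ is a
neighbourhood of $e$ in $G$ whenever $V$ is one in $G^0$.

A family $\{A_y\}_{y\in Y}$ of subsets of $G$, indexed by a topological space,
is \emph{lower semicontinuous} if $\{y\mid A_y\cap O\neq\emptyset\}$ is open for
every open $O\subset G$.

\begin{lem}\label{hump}
Let $Y$ be a nonempty compact Hausdorff space and $\{A_y\}_{y\in Y}$ a lower
semicontinuous family of relatively compact subsets of $G$. Then
$\bigcup_{y\in\Omega}A_y$ is relatively compact for some nonempty open
$\Omega\subset Y$. If $\Gamma$ acts minimally on $Y$ and
$A_{\gamma y}=\gamma(A_y)$ for all $\gamma$ and $y$, we may take $\Omega=Y$.
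\end{lem}

\begin{proof}
Suppose there is no such $\Omega$. Fix a relatively compact symmetric open
neighbourhood $V$ of $e$ and put $\Omega_0=Y$. Choose inductively
$g_n\in\bigcup_{y\in\Omega_{n-1}}A_y$ outside $\bigcup_{j<n}g_jV$, and a
nonempty open set $\Omega_n$ with
$$\ol{\Omega_n}\subset\{y\in\Omega_{n-1}\mid A_y\cap g_nV\ne\emptyset\}.$$
For $y\in\bigcap_n\ol{\Omega_n}$, all the $g_n$ lie in the relatively compact
set $A_yV$. This is impossible, as $g_j^{-1}g_n\notin V$ for $j<n$. For the last
assertion, note that finitely many translates of $\Omega$ cover $Y$.
\end{proof}

\begin{lem}\label{bdd}
A compact subgroup $H$ of $G$ is bounded in each of the following cases:
\begin{enumerate}
\item[$(1)$] $H\subset B$.
\item[$(2)$] $H$ is almost periodic and has a bounded closed subgroup $H_1$ of
finite index.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Lemma \ref{hump}, with $Y=H$ and $A_y=\Gamma(y)$, gives a nonempty bounded
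open subset of $H$. Finitely many of its translates by elements of $H\subset B$
cover $H$.

(2) Let $n=[H:H_1]$ and let $\gamma_i(H)\to L$. Passing to a subnet,
$\gamma_i(H_1)\to L_1\subset L$, and $L_1$ is compact since $H_1$ is bounded.
Approximate any $n+1$ elements of $L$ by elements of $\gamma_i(H)$. Along a
subnet, the same two of the approximating elements lie in a common coset of
$\gamma_i(H_1)$, so their limits lie in a common coset of $L_1$. Thus
$[L:L_1]\le n$, and every $L\in\Or(H)$ is compact. Now apply Lemma \ref{hump}
with $Y=\Or(H)$ and $A_L=L$.
\end{proof}

Suppose $G$ is periodic. Then each element normalises arbitrarily small compact
open subgroups, and hence lies in a compact open subgroup. Covering an orbit by
finitely many such subgroups, we see that
\begin{equation}\label{mono}
\cl{x}\mbox{ is bounded for every }x\in B.
\end{equation}
For a prime $p$, let $G_p$ be the set of \emph{$p$-elements}, that is, of those
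$x$ for which $\cl{x}$ is a pro-$p$ group. It is closed in $G$, because its
intersection with each compact open subgroup is closed. It need not be a
subgroup. Every $y\in G$ is the convergent product of its components
$y_p\in\cl{y}\cap G_p$. Let $\mathcal C(G)$ be the collection of the compact,
relatively open subsets of the spaces $G_p$, for all primes $p$. For
$C\in\mathcal C(G)$ put $[C]=\{H\in\Sub_G\mid H\cap C\ne\emptyset\}$.

\begin{lem}\label{clopen}
Let $G$ be periodic. The sets $[C]$, $C\in\mathcal C(G)$, are open and closed
and separate the points of $\Sub_G$. Hence, with their complements, they
generate its topology. Moreover, if a subgroup $L$ contains $\cl{y}$ for every
$y\in L$, then $L$ and $\ol L$ meet the same sets $C\in\mathcal C(G)$.
\end{lem}

\begin{proof}
Let $x\in C\subset G_p$. Choose a compact open subgroup $W$, normalised by $x$,
with $xW\cap G_p\subset C$. As $\langle x\rangle W/W$ is a finite $p$-group,
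every $y\in xW$ satisfies $y_p\in xW$, and so $y_p\in C$. This proves the last
assertion and shows that $[C]$ is open. It is closed because $C$ is compact.
Finally, a closed subgroup $H$ is topologically generated by the closed sets
$H\cap G_p$, and these are determined by the sets $C$ which $H$ meets.
\end{proof}

\section{Almost periodicity on {\rm Sub}$_G$ and orbits in $G$}

We now turn almost periodicity of subgroups into information about the action on
$G$. We first reduce relative compactness to equicontinuity on $G$. We then
treat connected groups, and finally $p$-elements in periodic groups.

\begin{lem}\label{cyclic}
The set of $x\in G$ whose image in $G/G^0$ is not compact is open. If $x$ is in
this set and $\langle x\rangle$ is almost periodic, then $x\in B$.
\end{lem}

\begin{proof}
Let $z$ be the image of $x$ in $Q=G/G^0$, and suppose it is not compact. For
$y\in Q$ put $\sigma(y)=s(y)s(y^{-1})$, so that $\sigma(y^m)=\sigma(y)^{|m|}$.
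If $\sigma(z)>1$, let $O=\{y\mid\sigma(y)=\sigma(z)\}$. If $\sigma(z)=1$, let
$O=zW$, where $W$ is a compact open subgroup normalised by $z$. In both cases
$O$ is an open neighbourhood of $z$ without compact elements. This proves the
first assertion.

Now let $\langle x\rangle$ be almost periodic. Take a relatively compact open
neighbourhood $V$ of $x$ which maps into $O$, and let
$R=\{\gamma\mid\gamma(\langle x\rangle)\cap V\neq\emptyset\}$. By (A2),
$\Gamma=FR$ with $F$ finite. We claim that $\gamma(z^m)\in O$, with
$\gamma\in\Gamma$, forces $m=\pm1$. It then follows that
$\Gamma(x)\subset F(V\cup V^{-1})$, as required.

The claim is clear if $\sigma(z)>1$. Suppose $\sigma(z)=1$. For $a,b\in Q$ write
$a\sim b$ if $\{a^{-k}b^k\mid k\in\Z\}$ is relatively compact. This is an
equivalence relation, preserved by automorphisms and by the maps $a\mapsto a^n$.
All elements of $O$ are equivalent to $z$, and $z^k\sim z^l$ only if $k=l$. Let
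$\gamma(z^m)\in O$. Then $m\ne0$, and by induction $\gamma^{-j}(z)\sim z^{m^j}$
for all $j\ge1$. Write $\gamma^{-j}=f_j\rho_j$ with $f_j\in F$ and
$\rho_j\in R$. There is $n_j\neq0$ with $\rho_j(z^{n_j})\sim z$, and therefore
$$z^{m^jn_j}\sim\gamma^{-j}(z^{n_j})\sim f_j(z).$$
So the nonzero integers $m^jn_j$ take at most $|F|$ values. Hence $m=\pm1$.
\end{proof}

\begin{prop}\label{equi}
If $\Gamma$ is equicontinuous on $G$ and $\cl{x}$ is almost periodic for every
$x\in G$, then $\Gamma$ is relatively compact in $\Aut(G)$.
\end{prop}

\begin{proof}
There is a bounded neighbourhood of $e$. Hence $B$ is open, it contains $G^0$,
and its compact subsets are bounded. By (F1) it is enough to show that each
$x\in G$ is in $B$. By Lemma \ref{cyclic} we may assume that the image of $x$ in
$G/G^0$ is compact. Then $\ol{\langle x\rangle G^0}$ is almost connected, so by
(F2) we have $x\in cG^0$ for a compact element $c$. The subgroup $\cl{c}\cap B$
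is compact, bounded and of finite index in $\cl{c}$. By Lemma \ref{bdd}\,(2),
$c\in B$, and hence $x\in B$.
\end{proof}

For connected Lie groups and distal actions, the next result is contained in
\cite{CLS}.

\begin{prop}\label{conn}
If $G$ is connected and $\Gamma$ is pointwise almost periodic on $\Sub^a_G$,
then $\Gamma$ is relatively compact in $\Aut(G)$.
\end{prop}

\begin{proof}
Let $K$ be the largest compact normal subgroup of $G$ and let $Z$ be the center
of $K$.

\noindent{\bf Step 1:} We show that $\Gamma$ is equicontinuous on $K$. Taking
annihilators gives an equivariant homeomorphism $\Sub_Z\to\Sub_{\widehat Z}$.
Proposition \ref{equi}, applied to the discrete group $\widehat Z$, shows that
every character of $Z$ has a finite orbit. So $\Gamma$ is equicontinuous on $Z$.

By \cite[Theorem 2]{I}, $G$ is the product of $K$ and its centraliser. Hence
$K/Z$ is connected, $K=ZK^0$, and $Z$ contains the center of $K^0$. Let $S_j$,
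$j\in J$, be the closed connected normal subgroups of $K^0$ which are Lie groups
with simple Lie algebra, and let $\widetilde S_j$ be their universal covers. By
the structure theorem for compact connected groups \cite[Chapter 9]{HM1}, the
covering maps combine to give a continuous surjective homomorphism
$$Z\times\prod_{j\in J}\widetilde S_j\longrightarrow K.$$
The group $\Gamma$ permutes the $S_j$, and its action lifts to this product.
Each neighbourhood of $e$ contains all but finitely many $S_j$. If some $S_j$
had an infinite orbit, a circle in $S_j$ would have $\{e\}$ in its orbit
closure, contrary to (A1). So $\prod_j\widetilde S_j$ is a product of invariant
compact connected semisimple Lie groups, each of which has a compact
automorphism group. Thus $\Gamma$ is equicontinuous on the displayed product,
and hence on $K$.

\noindent{\bf Step 2:} Let $N_0$ be a compact normal subgroup with $G/N_0$ a Lie
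group, and let $V_0\supset N_0$ be as in (F2). By Step 1, a sufficiently small
compact normal subgroup $N_1$ with $G/N_1$ a Lie group satisfies
$\Gamma(N_1)\subset V_0$. Then $N=\bigcap_\gamma\gamma(N_0)$ contains $N_1$.
Thus there are arbitrarily small \emph{invariant} compact normal subgroups $N$
with $G/N$ a Lie group. By Proposition \ref{equi}, it is enough to prove that
$\Gamma$ is equicontinuous on each such $G/N$.

For any such $N$, including $N=K$, the image of $\Sub^a_G$ in $\Sub_{G/N}$ is
closed and consists of almost periodic points. It contains all discrete cyclic
subgroups. Hence it contains all closed one-parameter subgroups, as these are
limits of discrete cyclic ones.

\noindent{\bf Step 3:} We show that all compact subsets of $G$ are bounded. Let
$\Lambda$ be the closure of $\Gamma$ in $\Aut(G/K)$. The latter is a closed
subgroup of the general linear group of the Lie algebra of $G/K$. The groups
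$\Lambda$ and $\Gamma$ have the same orbit closures in $\Sub_{G/K}$, so by
Step 2 and (A1) each element of $\Lambda$ is in (NC). As $G/K$ has no nontrivial
central torus, each element of $\Lambda$ lies in a compact group
\cite[Theorem 4.1]{SY}. A closed subgroup of $\GL(n,\mathbb C)$ with this
property is compact \cite{FP}. So $\Lambda$ is compact, and as $K$ is compact
the assertion follows.

\noindent{\bf Step 4:} Fix $N$ as in Step 2 and a norm on the Lie algebra $\G$
of $G/N$. The vectors $X\ne0$ for which $\exp(\R X)$ is closed span $\G$.
Indeed, the closure of any other one-parameter subgroup is a torus, whose Lie
algebra is spanned by those of its circles. So it suffices to show that each
such $X$ has a relatively compact orbit in $\G$.

Put $H=\exp(\R X)$. Suppose that $X_i={\rm d}\gamma_i(X)$ satisfies
$r_i=\|X_i\|\to\infty$ for a sequence $\{\gamma_i\}$ in $\Gamma$. We may assume
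that $r_i\geq1$, $X_i/r_i\to Y$ and $\gamma_i(H)\to L$. Then
$\exp(\R Y)\subset L$. By Step 3, the points $\exp(jr_i^{-1/2}X_i)$, for
integers $0\le j\le r_i^{1/4}$, lie in a compact set independent of $i$. The
pigeonhole principle gives $t_i\in[r_i^{-1/2},r_i^{-1/4}]$ with
$\exp(t_iX_i)\to e$.

Let $\mathcal M$ be a linear complement of $\R Y$ in $\G$. The maps
$(a,W)\mapsto\exp(aX_i/r_i)\exp W$ on $\R\times\mathcal M$ converge in $C^1$,
near the origin, to a local diffeomorphism. So for large $i$ we can write
$$\exp(t_iX_i)=\exp(u_iX_i)\exp W_i,\qquad
r_iu_i\to0,\quad W_i\in\mathcal M,\quad W_i\to0.$$
Then $\exp W_i=\gamma_i(\exp((t_i-u_i)X))\in\gamma_i(H)$. The numbers $t_i-u_i$
are eventually positive and tend to $0$, so $W_i\ne0$ for large $i$. If $W$ is a
limit point of $W_i/\|W_i\|$, taking powers of $\exp W_i$ shows that
$\exp(\R W)\subset L$. Hence $\dim L\ge2$. The closed subgroups of dimension at
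least $2$ form an invariant set, which is closed because the Grassmannian of
planes in $\G$ is compact. This set meets $\Or(H)$ and does not contain $H$,
contrary to (A1).
\end{proof}

\begin{lem}\label{graph}
Suppose $\Gamma$ is pointwise almost periodic on $\Sub_G$.
\begin{enumerate}
\item[$(1)$] If $x_i\to e$ is a net in a profinite subgroup $D$,
$\gamma_i\in\Gamma$ and $\gamma_i(x_i)\to y$, then $y=e$.
\item[$(2)$] If $B$ is open, then $\Gamma$ is relatively compact in $\Aut(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N$ be an open subgroup of $D$. Any limit point $L$ of $\gamma_i(N)$
contains $y$. By (A1), $\delta_k(L)\to N$ for some net $\{\delta_k\}$ in
$\Gamma$, and then the limit points of $\delta_k(\cl{y})$ are subgroups of $N$.
As $N$ is arbitrarily small, $\{e\}\in\Or(\cl{y})$. By (A1), $y=e$.

(2) By (F2) there is a profinite subgroup $D$ with $DG^0$ open. Replacing $D$ by
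$D\cap B$, which has finite index in it, we may assume that $D$ is bounded
(Lemma \ref{bdd}\,(1)). Let $V$ be a neighbourhood of $e$. By (1) and the
compactness of $\ol{\Gamma(D)}$, some open subgroup $D_1$ of $D$ has
$\Gamma(D_1)\subset V$. By Proposition \ref{conn}, there is an invariant
neighbourhood $V_1\subset V$ of $e$ in $G^0$. Then $\Gamma(D_1V_1)\subset V^2$
is an invariant neighbourhood of $e$ in $G$. Now Proposition \ref{equi} applies.
\end{proof}

\begin{prop}\label{primary}
If $G$ is periodic and $\Gamma$ is pointwise almost periodic on $\Sub_G$, then
for each prime $p$, every compact subset of $G_p$ is bounded.
\end{prop}

\begin{proof}
{\bf Step 1:} We show that $G_p\subset B$. Let $e\ne x\in G_p$ and put
$H_j=\cl{x^{p^j}}$, $j\geq 0$. The closed subgroups of $H_0$ are the $H_j$ and
$\{e\}$. By \eqref{mono} and Lemma \ref{bdd}\,(2), it is enough to show that
some $x^{p^j}$ lies in $B$.

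Suppose none does. Given $j$ and a compact set $C$, there is $\gamma$ such that
$\gamma(x^{p^j})$ lies outside the compact set
$\{c^{p^l}\mid c\in C,\ 0\le l\le j\}$. Then $\gamma(x^{p^l})\notin C$ for all
$l\le j$. So there is a net $\{\gamma_i\}$ such that, for every $l$,
$\gamma_i(x^{p^l})$ eventually leaves each compact set. We may assume that
$\gamma_i(H_0)\to L$. For fixed $j$ and a compact open subgroup $U$, we
eventually have $\gamma_i(H_0)\cap U=\gamma_i(H_j)\cap U$. Since these subgroups
$U$ cover $G$, it follows that $\gamma_i(H_j)\to L$. By (A1),
$H_j\in\Or(L)=\Or(H_0)$ for every $j$. But $H_j\to\{e\}$, which contradicts
(A1).

\noindent{\bf Step 2:} Let $U$ be a compact open subgroup and $P$ a Sylow
pro-$p$ subgroup of $U$. Then $U\cap G_p=\bigcup_{u\in U}uPu^{-1}$. Each
$uPu^{-1}$ is bounded, by Step 1 and Lemma \ref{bdd}\,(1). Lemma \ref{hump},
with $A_u=\Gamma(uPu^{-1})$, gives a nonempty open $\Omega\subset U$ such that
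$P'=\bigcup_{u\in\Omega}uPu^{-1}$ is bounded. By Step 1 for all primes,
$B\cap U$ is dense in $U$. So $U=\bigcup_kb_k\Omega$ for finitely many
$b_k\in B\cap U$, and $U\cap G_p=\bigcup_kb_kP'b_k^{-1}$ is bounded. Any compact
subset of $G_p$ is covered by finitely many such sets.
\end{proof}

\section{Characterisation of groups of automorphisms which act distally on
{\rm Sub}$_G$}

This section contains the main theorem and its counterpart for $\Sub^a_G$. They
are followed by the application to inner automorphisms and by two examples which
show that the statements are sharp.

\begin{thm}\label{main}
For any locally compact group $G$ and any subgroup $\Gamma$ of $\Aut(G)$, the
following are equivalent.
\begin{enumerate}
\item[$(i)$] $\Gamma$ is pointwise almost periodic on $\Sub_G$.
\item[$(ii)$] $\Gamma$ is distal on $\Sub_G$.
\item[$(iii)$] $\Gamma$ is equicontinuous on $\Sub_G$.
\item[$(iv)$] At least one of the following holds:
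\begin{enumerate}
\item[$(a)$] $\Gamma$ is relatively compact in $\Aut(G)$;
\item[$(b)$] $G$ is periodic and, for each prime $p$, every compact relatively
open subset of $G_p$ has only finitely many images under $\Gamma$.
\end{enumerate}
\item[$(v)$] The subgroup $B$ has a locally compact group topology, at least as
fine as the one induced from $G$, such that $\Gamma$ acts on the resulting group
$B^\sharp$ as a relatively compact subgroup of $\Aut(B^\sharp)$, and
$H\mapsto H\cap B$ is a homeomorphism of $\Sub_G$ onto $\Sub_{B^\sharp}$.
\end{enumerate}
If $G$ is periodic, these conditions are equivalent to $(b)$.
\end{thm}

We first deal separately with the most delicate case of
$(i)\Rightarrow(iv)$.

\begin{prop}\label{cpt}
Suppose $G^0$ is compact and nontrivial, $Q=G/G^0$ is periodic, and $\Gamma$ is
pointwise almost periodic on $\Sub_G$. Then $B$ is open.
\end{prop}

\begin{proof}
{\bf Step 1:} By Proposition \ref{conn}, the closure $\Lambda$ of $\Gamma$ in
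$\Aut(G^0)$ is compact. The action on $\Sub_Q$ is pointwise almost periodic and
$G^0$ is compact, so by Proposition \ref{primary}, $B$ contains the preimage of
each $Q_p$.

By (F2) there is a compact open subgroup $U=NG^0$, with $N$ compact and normal
in $U$, such that $U/N$ is a nontrivial connected Lie group. We show that
$U\subset B$. Each coset of $G^0$ in $U$ maps onto $U/N$, so it contains an
element $x$ whose image generates a dense subgroup of a circle. As
$G^0\subset B$, it is enough to show that $M=\cl{x}$ is bounded. Since $M$ maps
onto a circle, $M^0$ is nontrivial. Put $M_1=M\cap G^0$ and $A=M\cap B$. Then
$M/M_1$ is procyclic and $M^0\subset M_1\subset A$. Also $A$ is dense in $M$,
since $A/M_1$ contains the $p$-elements of $M/M_1$ for all $p$. So it suffices
to show that $A$ is bounded. Suppose it is not.

\noindent{\bf Step 2:} Let $E$ be the closure of $\Gamma$ in $B^B$ for pointwise
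convergence. The orbit closures of points of $B$ are compact subsets of $B$.
Hence $E$ is a compact semigroup, with continuous right translations, consisting
of possibly discontinuous endomorphisms of $B$. Each $q\in E$ restricts on $G^0$
to an element of $\Lambda$.

Each $q\in E$ is injective. Indeed, if $q(b)=e$, then $\gamma_i(b)\to e$ for
some net. Since $Q$ has a base of open subgroups at the identity,
$\gamma_i(\cl{bG^0})$ tends to the trivial subgroup of $Q$. By (A1), $b\in G^0$,
and so $b=e$. We now argue as in \cite{E}. The compact semigroup $Eq$ contains
an idempotent, which is injective and hence is the identity. So $E$ is a group.
As $\ol{\Gamma q}=Eq=E$, the action of $\Gamma$ on $E$ by left multiplication is
minimal. By Lemma \ref{hump}, applied to the family $\{q(A)\}_{q\in E}$, there
is $q\in E$ for which the abelian group $L=\ol{q(A)}$ is not compact.

\noindent{\bf Step 3:} Fix a character $\chi$ of $M_1$ with $\chi(M^0)=\TT$. The
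group $L/q(M_1)$ is not compact, so its dual is locally compact and
non-discrete, and therefore uncountable. Hence the character $\chi\circ q^{-1}$
of the compact group $q(M_1)$ has uncountably many extensions to a continuous
character $\psi$ of $L$. The homomorphisms $\psi\circ q:A\to\TT$ are pairwise
distinct and extend $\chi$. Only countably many of them are continuous, since
the continuous ones extend to $M$ and the dual of $M/M_1$ is countable.

Fix $\psi$ such that $\phi=\psi\circ q$ is discontinuous on $A$. There is a net
$a_j\to e$ in $A$ with $\phi(a_j)\to\theta\ne1$. Choose $t_j\in M^0$ with
$\chi(t_j)=\phi(a_j)$. Passing to a subnet, $t_j\to t\in M^0$, and
$\chi(t)=\theta$.

\noindent{\bf Step 4:} Let $H=\ker\psi$ and $J=H\cap G^0$. Note that
$q(t_ja_j^{-1})\in H$ for all $j$. Choose a net $\gamma_i\to q^{-1}$ in $E$ such
that $\gamma_i(H)$ converges, say to $H'$. Then $q^{-1}(H\cap B)\subset H'$. So
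$H'$ contains $q^{-1}(J)$ and all the $t_ja_j^{-1}$, and hence also $t$.

By (A1), $\delta_k(H')\to H$ for a net $\{\delta_k\}$ in $\Gamma$, and we may
assume that $\delta_k|_{G^0}\to\lambda\in\Lambda$. Then
$\lambda(H'\cap G^0)\subset J$. Therefore
$\alpha=\lambda\circ q^{-1}|_{G^0}\in\Lambda$ satisfies $\alpha(J)\subset J$ and
$\alpha(q(t))\in J$. In the compact group $\Lambda$, the element $\alpha^{-1}$
is a limit of positive powers of $\alpha$, so $\alpha^{-1}(J)\subset J$. Thus
$q(t)\in J$, and $\theta=\chi(t)=\psi(q(t))=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(iii)\Rightarrow(ii)\Rightarrow(i)$ hold for all actions on
compact spaces. Each of $(a)$ and $(v)$ implies $(iii)$, since relatively
compact groups of automorphisms are equicontinuous on the Chabauty space. If
$(b)$ holds, each set $[C]$ in Lemma \ref{clopen} has a finite orbit. Hence
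every finite open cover of $\Sub_G$ is refined by an invariant finite partition
into open sets, and $(iii)$ holds. We now assume $(i)$ and prove $(iv)$ and
$(v)$. Note that $(a)$ implies $(v)$, with $B^\sharp=G$.

\noindent{\bf Step 1:} Suppose $G$ is not periodic. We prove $(a)$. By Lemma
\ref{graph}\,(2) it suffices to show that $B$ is open. If $G/G^0$ is not
periodic, $B$ contains a nonempty open set by Lemma \ref{cyclic}. If $G/G^0$ is
periodic and $G^0$ is compact, Proposition \ref{cpt} applies.

There remains the case where $G^0$ is not compact. Factoring out the largest
compact normal subgroup of $G^0$ preserves $(i)$ and does not affect
boundedness. So we may assume that $G^0$ is a non-compact Lie group without
nontrivial compact normal subgroups. By (F2), $G$ then has an open subgroup
$G^0\times N$ with $N$ compact. By Proposition \ref{conn}, the closure $\Lambda$
of $\Gamma$ in $\Aut(G^0)$ is compact, and $G^0\subset B$.

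Choose a non-compact element $x\in G^0$; one exists since a non-compact
connected Lie group contains a closed copy of $\R$. For $m\ne\pm1$, the compact
set $\Lambda(x^m)$ does not contain $x$. This is clear for $m=0$, and for
$|m|\geq2$ the equation $\lambda(x^m)=x$ would put all the elements
$x^{m^j}=\lambda^{-j}(x)$ in the compact set $\Lambda(x)$. Moreover, a given
compact neighbourhood of $x$ meets $\Lambda(x^m)$ for only finitely many $m$. So
$x$ has an open neighbourhood $V$ in $G^0$ which meets $\Lambda(x^m)$ only if
$m=\pm1$.

Let $u\in N$ and
$R=\{\gamma\mid\gamma(\langle xu\rangle)\cap VN\ne\emptyset\}$. For
$\gamma\in R$ choose $m$ with $\gamma(x^m)\gamma(u^m)\in VN$. Then $\gamma(u^m)$
is a compact element of $G^0\times N$ which centralises $G^0$. Its component in
$G^0$ is compact and central, hence trivial. So $\gamma(x^m)\in V$, which gives
$m=\pm1$ and $\gamma(u)\in N$. By (A2), $u\in B$. Thus $B$ contains the open
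subgroup $G^0\times N$.

\noindent{\bf Step 2:} From now on let $G$ be periodic. We prove $(b)$. For a
compact open subgroup $U$ put $U^\sharp=\bigcap_\gamma\gamma(U)$. For each
compact invariant set $A\subset G$ there is an open subgroup $W$ such that
\begin{equation}\label{unif}
A^{-1}A\cap W\subset U^\sharp .
\end{equation}
Otherwise there would be a net $x_i\to e$ in $U$, and $\gamma_i\in\Gamma$, with
$\gamma_i(x_i)$ in the compact set $A^{-1}A\setminus U$, contrary to Lemma
\ref{graph}\,(1).

Let $C$ be a compact relatively open subset of $G_p$. By Proposition
\ref{primary}, $A=\ol{\Gamma(C)}$ is a compact invariant subset of $G_p$. Choose
$U$ with $CU\cap G_p=C$, and $W$ as in \eqref{unif}. If $a\in\gamma(C)$ and
$b\in A\cap aW$, then $\gamma^{-1}(b)\in\gamma^{-1}(a)U\cap G_p\subset C$. So
each $\gamma(C)$ is a union of sets of the form $A\cap aW$. There are only
finitely many of these, and $(b)$ follows.

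\noindent{\bf Step 3:} We prove $(v)$. The groups $U^\sharp$ are compact
invariant subgroups of $B$, and $(U\cap V)^\sharp=U^\sharp\cap V^\sharp$. This
intersection is open in $V^\sharp$, by \eqref{unif} with $A=V^\sharp$. Given
$b\in B$ and $U$, the relative compactness of $\Gamma(b)$ gives a compact open
subgroup $V$ with $\gamma(b)V\gamma(b)^{-1}\subset U$ for all $\gamma$. Then
$bV^\sharp b^{-1}\subset U^\sharp$. Hence the $U^\sharp$ form a base at $e$ for
a group topology on $B$, in which each $U^\sharp$ is open and keeps its compact
topology. Let $B^\sharp$ be the resulting locally compact group. Clearly
$\Gamma$ is equicontinuous on it.

Every compact invariant subset of $G$ lies in $B$, and by \eqref{unif} the two
topologies agree on it. So they agree on every bounded set. In particular the
orbits in $B^\sharp$ are relatively compact, and by (F1), $\Gamma$ is relatively
compact in $\Aut(B^\sharp)$. By \eqref{mono}, for $b\in B$ the compact group
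$\cl{b}$ is the same in $G$ and in $B^\sharp$. So $B^\sharp$ is periodic. By
Proposition \ref{primary}, $(B^\sharp)_p=G_p$, and each point of $G_p$ has a
bounded neighbourhood in $G_p$. Hence the two topologies agree on $G_p$, and
$\mathcal C(B^\sharp)=\mathcal C(G)$.

Under $H\mapsto H\cap B$, the preimage of $[C]\subset\Sub_{B^\sharp}$ is
$[C]\subset\Sub_G$. By Lemma \ref{clopen} this map is continuous and injective.
If $L\in\Sub_{B^\sharp}$ and $\ol L$ is its closure in $G$, the same lemma shows
that $L$ and $\ol L\cap B$ meet the same sets $C$, and so are equal. Thus the
map is a continuous bijection of compact Hausdorff spaces, and $(v)$ holds.
\end{proof}

The next theorem applies in particular to finitely generated groups $\Gamma$ on
any $G$, and to arbitrary $\Gamma$ when $G$ is connected, discrete or a Lie
group.

\begin{thm}\label{abelian}
Suppose that $\Gamma$ is generated by a compact subset of $\Aut(G)$, or that
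$G^0$ is open in $G$. Then the following are equivalent.
\begin{enumerate}
\item[$(i)$] $\Gamma$ is pointwise almost periodic on $\Sub^a_G$.
\item[$(ii)$] $\Gamma$ is distal on $\Sub^a_G$.
\item[$(iii)$] $\Gamma$ is distal on $\Sub_G$.
\item[$(iv)$] $\Gamma$ is relatively compact in $\Aut(G)$.
\end{enumerate}
\end{thm}

\begin{proof}
Only $(i)\Rightarrow(iv)$ needs proof. By Proposition \ref{equi}, it suffices to
show that $\Gamma$ is equicontinuous on $G$. It is equicontinuous on $G^0$ by
Proposition \ref{conn}, which settles the case where $G^0$ is open. So let $S$
be a compact symmetric generating set of $\Gamma$ containing the identity. Given
a neighbourhood $V$ of $e$, choose $N\subset V$ and $V_0\supset N$ as in (F2),
inside an open almost connected subgroup. The compact groups
$N_k=\bigcap_{\gamma\in S^k}\gamma^{-1}(N)$ decrease to an invariant subgroup
$N_\infty$ of $N$.

We claim that $N_k=N_{k+1}$ for some $k$. Otherwise, for each $n$, pick
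$x_n\in N_n\setminus N_{n+1}$ and $s_0,\dots,s_n\in S$ with
$y_n=s_0\cdots s_n(x_n)\notin N$. The group $H_n=\cl{y_n}$ lies in $s_0(N)$ but
not in $V_0$, so it meets the compact set $S(N)\setminus V_0$. For $k\le n$, the
automorphism $(s_0\cdots s_k)^{-1}$ maps $H_n$ into $N_k$, so $H_n$ belongs to
the compact set $S^{k+1}(\Sub_{N_k})$. Let $H\in\Sub^a_G$ be a limit point of
$\{H_n\}$. Then $H$ meets $S(N)\setminus V_0$, so $H\not\subset N$. On the other
hand $\Or(H)$ meets every $\Sub_{N_k}$, and hence meets $\Sub_{N_\infty}$. By
(A1), $H\subset N_\infty\subset N$. This contradiction proves the claim.

For such $k$ we have $S(N_k)=S(N_{k+1})\subset N_k$, so $N_k$ is invariant. As
$S^k$ is compact, $S^k(V_1)\subset V_0$ for some neighbourhood $V_1$ of $e$.
Every subgroup contained in $V_1$ then lies in $N_k$, so $N_kG^0$ is open by
(F2). If $V_2\subset V$ is an invariant neighbourhood of $e$ in $G^0$, then
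$N_kV_2\subset V^2$ is an invariant neighbourhood of $e$ in $G$.
\end{proof}

\begin{cor}\label{inner}
For the conjugation action of a locally compact group $G$, the following are
equivalent.
\begin{enumerate}
\item[$(1)$] $\Sub_G$ is a union of uniformly recurrent subgroups.
\item[$(2)$] $G$ acts distally on $\Sub_G$.
\item[$(3)$] $G$ acts equicontinuously on $\Sub_G$.
\end{enumerate}
If $G$ is compactly generated or is not periodic, they hold if and only if
$\Inn(G)$ is relatively compact in $\Aut(G)$. If $G$ is periodic, they hold if
and only if each set in $\mathcal C(G)$ has finitely many conjugates.
\end{cor}

\begin{proof}
Apply Theorems \ref{main} and \ref{abelian} to $\Gamma=\Inn(G)$. As the map
$G\to\Aut(G)$ is continuous, $\Gamma$ is compactly generated if $G$ is.
\end{proof}

Our first example shows that the alternative $(b)$ cannot be removed from
Theorem \ref{main}, even for inner automorphisms.

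\begin{example}\label{ex1}
Let $P=\prod_p\Z/p\Z$ with the product topology and $D=\bigoplus_p\Z/p\Z$ with
the discrete topology, where $p$ runs over all primes. Let $G=P\times D$. For
$c\in D$ define $T_c(a,b)=(a,b+ca)$, with coordinatewise multiplication, and let
$\Gamma=\{T_c\mid c\in D\}\subset\Aut(G)$. The group $G$ is periodic and each
$G_p\cong(\Z/p\Z)^2$ is finite. So $(b)$ holds, and $\Gamma$ is equicontinuous
on $\Sub_G$. But for $\mathbf 1=(1,1,\dots)\in P$, the orbit of $(\mathbf 1,0)$
is the infinite closed discrete set $\{\mathbf 1\}\times D$. Hence $\Gamma$ is
not relatively compact. Here $B^\sharp$ is the discrete group $D\times D$.

The group $G'=\Gamma\ltimes G$, with $\Gamma$ discrete, is also periodic, and
$G'_p$ is the Heisenberg group over $\Z/p\Z$. So $G'$ acts equicontinuously on
$\Sub_{G'}$, although it has a conjugacy class which is not relatively compact.
\end{example}

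The second example shows that $\Sub_G$ cannot be replaced by $\Sub^a_G$ in
conditions $(i)$ and $(ii)$ of Theorem \ref{main}.

\begin{example}\label{ex2}
Let $P$ be the free pro-$p$ group on a sequence $\{x_n\}$ converging to $e$, and
let $G=\Z/p\Z\times P$. Let $\Gamma$ consist of the automorphisms
$T_\phi(a,x)=(a+\phi(x),x)$, where $\phi:P\to\Z/p\Z$ is a continuous
homomorphism. Closed subgroups of $P$ are free pro-$p$ groups \cite{RZ}, so a
closed abelian subgroup $H$ of $G$ has procyclic image in $P$. As $T_\phi(H)$
depends only on the restriction of $\phi$ to this image, the orbit of $H$ has at
most $p$ points. Hence $\Gamma$ is distal on $\Sub^a_G$. Now let $\phi_n(x_n)=1$
and $\phi_n(x_m)=0$ for $m\ne n$. Then $T_{\phi_n}(\{0\}\times P)$ contains
$(1,x_n)$ and all $(0,x_m)$ with $m\ne n$, so it converges to the fixed point
$G$. Thus $\Gamma$ is not distal on $\Sub_G$.
\end{example}

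\begin{rem}
Condition (NC) cannot be added to the list in Theorem \ref{abelian}, since every
automorphism of a torus satisfies it \cite[Remark 3.8]{SY}. By (A1), pointwise
almost periodicity on $\Sub^a_G$ implies (NC) for each element of $\Gamma$. It
therefore lies between (NC) and distality, and takes over the role of (NC) for
general groups.
\end{rem}

\end{document}
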